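\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{model}{Model}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Sharp Error Rates and Support Recovery for Sparse Positive-Definite Covariance Estimators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparse covariance matrices, including the between-subject and within-subject matrices of repeated measurements, are often estimated by $\ell_1$-penalized least squares under a positive-definiteness constraint. When the constraint is active, little is known beyond a Frobenius bound. In this paper, we determine the worst-case operator-norm error for covariances of finite range on a $d$-dimensional lattice. With sample size $n$ and $p\ge n^2$ variables, the optimally tuned estimator has rate $(\log p/n)^{3/8}$ for banded matrices and rate $(\log p/n)^{1/4}$, up to a factor $\log p$, for $d=2$. For $d\ge3$ it is inconsistent, although the unconstrained estimator has rate $(\log p/n)^{1/2}$ for every $d$. We also answer the question of support recovery: there are banded matrices with strong edges for which no value of the tuning parameter gives the true graph. Finally, we show that constrained least squares can be entrywise inconsistent even when the graph is known.
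\end{abstract}

\section{Introduction}

An estimate of a large covariance matrix is usually expected to be sparse, so that it can be read as a graph, and positive definite, so that it can be used in later analyses. Thresholding provides sparsity and attains the minimax rate in the operator norm (Bickel and Levina, 2008; El Karoui, 2008; Cai and Zhou, 2012), but it can destroy positive definiteness (Guillot and Rajaratnam, 2012). Xue et al.\ (2012) therefore added an eigenvalue constraint to the convex program that defines soft thresholding. Their estimator has become a standard tool.

The constraint matters especially for repeated measurements. Consider the random effect model
\begin{equation}\label{model}
\bm Y_{ij}=\bm b_i+\bm\veps_{ij}\in\mathbb R^p,\qquad j=1,\ldots,n_i;\quad i=1,\ldots,m,
\end{equation}
in which all $\bm b_i$ and $\bm\veps_{ij}$ are independent and centered, with covariance matrices $\Sigma_b$ and $\Sigma_\veps$. Here even the unbiased sample estimate of $\Sigma_b$ can be indefinite. Duan et al.\ (2023) applied the constrained estimator at both levels, proved Frobenius error bounds, and used it to draw covariance graphs of clinical variables. They left support recovery as an open problem.

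The Frobenius bounds in these two papers do not tend to zero when $p$ exceeds the sample size. The operator-norm results that we know for related estimators bound the smallest eigenvalue from below (Rothman, 2012; Liu et al., 2014). As Xue et al.\ (2012) point out, such an assumption makes the constraint unnecessary. Thus a basic question has remained open, even for independent samples: when the constraint is needed, does the estimator keep the accuracy and the selection properties of thresholding?

We show that it keeps neither, and we find how much is lost. The loss depends on the geometry of the covariance graph. The estimator is consistent, at slower rates, on lattices of dimension one and two, and is inconsistent from dimension three on. These conclusions hold at both levels of \eqref{model}, for independent samples, and for every data-driven choice of the penalty. The closest negative result that we know is that of Soloff et al.\ (2020). They show, by a different mechanism, that likelihood estimation under sign constraints on the precision matrix is suboptimal in the operator norm.

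\section{Constrained Estimation of $\Sigma_\veps$ and $\Sigma_b$}

Let $N=\sum_in_i$, and let $\overline\Sigma$ be the sample covariance matrix, with divisor $m-1$, of the subject means $\bar{\bm Y}_{i\cdot}$. The unbiased estimates used by Duan et al.\ (2023) are
\[
\hS_\veps=\frac1{N-m}\sum_{i,j}(\bm Y_{ij}-\bar{\bm Y}_{i\cdot})(\bm Y_{ij}-\bar{\bm Y}_{i\cdot})^\T,\qquad
\hS_b=\overline\Sigma-\sum_{i}\frac{1}{mn_i}\hS_\veps .
\]
We treat the two levels together. With $\Sigma^0_\veps$ and $\Sigma_b^0$ denoting the true matrices, the input, the target and the effective sample size are
\[
(B,\Sigma^0,n)=(\hS_\veps,\Sigma^0_\veps,N-m)\quad\text{or}\quad(B,\Sigma^0,n)=(\hS_b,\Sigma^0_b,m).
\]
The first choice with $m=1$ is the usual setting of independent samples. For $\lambda,\delta\ge0$, the estimator of Xue et al.\ (2012) is
\begin{equation}\label{est}
\hS^+_\lambda=\mathop{\rm argmin}_{\Sigma\succeq\delta I}\ \frac12\|\Sigma-B\|_F^2+\lambda\sum_{k\ne l}|\Sigma_{kl}|.
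\end{equation}

Without the constraint, the solution is $\mathcal S_\lambda(B)$, obtained by soft thresholding the off-diagonal entries of $B$. With the constraint, it is $\mathcal S_\lambda(B+Z)$, where $Z\succeq0$ is a Lagrange multiplier. The multiplier need not be sparse, and it creates a false edge wherever it lifts a null entry above the threshold. Our analysis concerns where this can happen.

\section{Theoretical Properties}

\subsection{Notations and assumptions}

We assume that the data are Gaussian, that $N\ge2m$, and that $\tau=(\log p/n)^{1/2}\le1$. The $n_i$ are otherwise arbitrary. All variances in $\Sigma_b^0$ and $\Sigma_\veps^0$ are at most one. In every lower bound, both matrices equal the stated $\Sigma^0$.

We write $\|\cdot\|$ for the Euclidean and operator norms and $|\cdot|_\infty$ for the largest absolute entry. The graph of a matrix consists of its nonzero off-diagonal positions. Let
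\[
\mathcal U(s)=\Big\{\Sigma\succ\delta I:\ \max_k\Sigma_{kk}\le1,\ \max_k\sum_l1(\Sigma_{kl}\neq0)\le s\Big\}.
\]
When $p=R^d$, we identify the variables with the points of $\{1,\ldots,R\}^d$ and define
\[
\mathcal V_d(h)=\big\{\Sigma\succ\delta I:\ \max_k\Sigma_{kk}\le1,\ \Sigma_{kl}=0\text{ if }|k-l|_\infty>h\big\}.
\]
Thus $\mathcal V_1(h)$ consists of banded matrices, while $d=2,3$ describe images and volumes. The estimator does not use this labeling. Positive constants $c$, $C$ and $\delta_0$ depend only on $d$ and $h$, and $c,C$ may change between occurrences.

We use Lemmas 1 and 2 of Duan et al.\ (2023), applied to rescaled variables. They give an absolute constant $C_0\ge1$ with the following property. If both variances of variable $k$ are at most $\sigma_k^2$, then with probability at least $1-C/p$,
\begin{equation}\label{conc}
|(B-\Sigma^0)_{kl}|\le C_0\sigma_k\sigma_l\tau\qquad\text{for all }k,l.
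\end{equation}

\subsection{Estimation error rate in the operator norm}

The rate is
\[
\rho_d(\lambda,p)=
\begin{cases}
\min(\lambda p^{1/2},\ \lambda^{3/4}),&d=1,\\
\min(\lambda p^{1/2},\ \lambda^{1/2}),&d=2,\\
\min(\lambda p^{1/2},\ \lambda^{1/2}p^{1/2-1/d}),&d\ge3.
\end{cases}
\]

\begin{theorem}[Estimation Error Rate of $\hS^+_\lambda$]\label{t1}
Assume that $\Sigma^0\in\mathcal V_d(h)$. With probability at least $1-C/p$, for all $\lambda\in[C_0\tau,1]$,
\[
\|\hS^+_\lambda-\Sigma^0\|\le C\rho_d(\lambda,p)(\log p)^{1(d=2)},\qquad
|\hS^+_\lambda-\Sigma^0|_\infty\le C\lambda^{1-d/4}.
\]
\end{theorem}

No gap is required between $\delta$ and the smallest eigenvalue of $\Sigma^0$. For example, with $\delta=0$, Theorem~\ref{t1} gives operator-norm consistency under $\log p=o(n)$ for the benchmark $\Sigma^0_{kl}=(1-|k-l|/10)_+$. This matrix has smallest eigenvalue tending to zero, and it frequently activates the constraint in the simulations of Xue et al.\ (2012) and Duan et al.\ (2023). The next theorem shows that the exponents in $\rho_d$ cannot be improved.

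\begin{theorem}[Sharpness of the Rate]\label{t2}
Assume that $\delta\le\delta_0$, $p=R^d\ge C$ and $C_0\tau\le\lambda\le c$. There is $\Sigma^0\in\mathcal V_d(4)\cap\mathcal U(2d+4)$ such that, with probability at least $1-C/p$,
\[
\|\hS^+_\lambda-\Sigma^0\|\ge c\min\{1,\rho_d(\lambda,p)\}.
\]
\end{theorem}

\textit{Remark 1.} Let $\lambda=C_0\tau\to0$ and $h\ge4$. The estimator is uniformly consistent over $\mathcal V_3(h)$ if and only if $p=o\{(n/\log p)^{3/2}\}$. For $d\ge4$ the condition is $p=o(n/\log p)$. Taking $d=4$ and adding independent variables also settles the general sparse class. For fixed $s\ge12$, the worst-case operator-norm error over $\mathcal U(s)$, truncated at one, has order $\min(1,\lambda p^{1/2})$. This is the order of the known Frobenius bound, and it is no better than the rate of the unregularized sample estimate.

\textit{Remark 2.} In our examples, soft thresholding makes one widely spread direction slightly negative. The multiplier corrects this with a rank-one matrix $zz^\T$. A small set of mutually independent variables has $z_k^2\approx3\lambda/2$, and the estimator joins all of them in a false clique. For $d\le2$, Lemma~\ref{l2} below limits such dependence between distant variables. For $d\ge3$, the clique can have order $1/\lambda$ members. This dichotomy is analogous to the absence of long-range order in dimensions one and two (Mermin and Wagner, 1966).

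\subsection{Support recovery and the choice of the tuning parameter}

A single covariance matrix can defeat the whole solution path.

\begin{theorem}[Failure for Every Tuning Parameter]\label{t3}
Assume that $\delta\le\delta_0$, $p=R^d\ge n^2$ and $\tau\le c$. There is $\Sigma^0\in\mathcal V_d(4)\cap\mathcal U(2d+4)$, with $\Sigma^0\succeq(\delta+c\tau)I$ and all nonzero entries at least $c$ in absolute value, for which the following holds with probability at least $1-C/p$. For all $\lambda\ge0$ simultaneously, the graph of $\hS^+_\lambda$ differs from that of $\Sigma^0$, and
\[
\|\hS^+_\lambda-\Sigma^0\|\ge
\begin{cases}
c(\log p/n)^{3/8},&d=1,\\
c(\log p/n)^{1/4},&d=2,\\
c,&d\ge3.
\end{cases}
\]
\end{theorem}

Theorem~\ref{t3} covers cross-validation, and also a choice of $\lambda$ made with knowledge of $\Sigma^0$. It answers the support recovery question of Duan et al.\ (2023) in the negative, already for banded matrices.

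\textit{Remark 3.} The eigenvalue margin $c\tau$ has the largest possible order. If $\Sigma^0\in\mathcal U(s)$ and $\lambda=C_0\tau$, then \eqref{conc} gives $\|\mathcal S_\lambda(B)-\Sigma^0\|\le2s\lambda$. When $\Sigma^0\succeq(\delta+2s\lambda)I$, we therefore have $\hS^+_\lambda=\mathcal S_\lambda(B)$, which recovers the graph if all edges exceed $2\lambda$ in absolute value.

One might remove the false edges by thresholding $\hS^+_\lambda$ again. On lattices with $d\le3$, Theorem~\ref{t1} shows that this works when all edges exceed $2C\lambda^{1-d/4}$. On general sparse graphs, the false edges can be much larger.

\begin{theorem}[Size of a False Edge]\label{t4}
Assume that $\delta\le\delta_0$, $C_0\tau\le\lambda\le c$ and $p\ge\lambda^{-3}$. There are $\Sigma^0\in\mathcal U(4)$ and a pair $(k,l)$ with $\Sigma^0_{kl}=0$ such that, with probability at least $1-C/p$,
\[
(\hS^+_\lambda)_{kl}\ge c\{\log(1/\lambda)\}^{-3}.
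\]
\end{theorem}

Hence, with $\lambda=C_0\tau$, the entrywise error does not decay at any polynomial rate. We do not know whether it tends to zero uniformly over $\mathcal U(s)$, or whether the factor $\log p$ in Theorem~\ref{t1} is needed for $d=2$. All our lower bounds concern the worst case, and their constants are not optimized.

\section{Comparison between two other positive-definite estimators}

The preceding examples use the shrinkage bias of the $\ell_1$ penalty. Removing this bias does not solve the problem. Let $S$ be the support of $\Sigma^0$, and consider the oracle estimator
\[
\hS^{\rm or}=\mathop{\rm argmin}\big\{\|\Sigma-B\|_F:\ \Sigma\succeq\delta I,\ \Sigma_{kl}=0\text{ for }(k,l)\notin S\big\}.
\]

\begin{theorem}[Inconsistency of $\hS^{\rm or}$]\label{t5}
Assume that $\delta\le1/4$, $p\ge n^3$ and $\log p/n\to0$. There are matrices $\Sigma^0\in\mathcal U(5)$, with all nonzero off-diagonal entries equal to $-1/10$, such that $|\hS^{\rm or}-\Sigma^0|_\infty\ge c$ with probability tending to one.
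\end{theorem}

Theorem~\ref{t5} also applies to nonconvex versions of \eqref{est} (see Wen et al., 2016). Suppose that the penalty is constant for entries above $1/20$ in absolute value, as the SCAD and minimax concave penalties are for small $\lambda$. A local minimizer with the true graph and entrywise error below $1/20$ is a local minimizer of the convex oracle problem, and so equals $\hS^{\rm or}$. Thus no sequence of local minimizers is both consistent and selection consistent.

In contrast, consider the diagonal correction
\[
\mathcal S_\lambda(B)+\big[\delta-\lambda_{\min}\{\mathcal S_\lambda(B)\}\big]_+I,
\]
which is well known (El Karoui, 2008; Choi et al., 2019). It has the graph of $\mathcal S_\lambda(B)$. By Remark 3 and Weyl's inequality, its operator-norm error is at most $4s\lambda$ throughout $\mathcal U(s)$. Sparsity, positive definiteness and the optimal rate are therefore compatible. Our results give a statistical reason to prefer this correction, in addition to its lower computational cost.

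\appendix
\section{Lemmas and Proofs of the Main Theorems}

\subsection{Lemmas}

Given $A\succeq0$, write $B=A+\delta I+E$ and $\hS^+_\lambda=A+\delta I+\Delta$. Let $S$ consist of the diagonal and the support of $A$, and let $P_S$ set the entries outside $S$ to zero. By strict convexity and Slater's condition, the solution is characterized by
\begin{equation}\label{kkt}
\Delta=E+Z-\lambda\Gamma,\qquad Z\succeq0,\qquad A+\Delta\succeq0,\qquad(A+\Delta)Z=0.
\end{equation}
Here $\Gamma$ is symmetric with zero diagonal, $|\Gamma|_\infty\le1$, and $\Gamma_{kl}$ is the sign of $(A+\Delta)_{kl}$ whenever this off-diagonal entry is nonzero.

In particular, suppose that the variables are split into groups and that $|B_{kl}|\le\lambda$ between groups. Then the solution is the direct sum of the solutions for the groups. We refer to this fact as \emph{decoupling}.

The first lemma adapts the localization formula for Schr\"odinger operators (see Simon, 1983).

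\begin{lemma}\label{l1}
For every $f\in\mathbb R^p$,
\begin{align}
\sum_{k,l}f_k^2Z_{kl}\Delta_{kl}&\le\frac12\sum_{k,l}(f_k-f_l)^2|Z_{kl}A_{kl}|,\label{i1}\\
\sum_{k,l}(f_k-f_l)^2Z_{kl}\Delta_{kl}&\le\sum_{k,l}(f_k-f_l)^2|Z_{kl}A_{kl}|.\label{i2}
\end{align}
\end{lemma}

\begin{proof}
The entrywise products $Z\circ A$ and $Z\circ(A+\Delta)$ are positive semi-definite by Schur's theorem. The second has zero row sums by \eqref{kkt}. The left side of \eqref{i1} therefore equals
\[
-\sum_{k,l}f_k^2Z_{kl}A_{kl}=-f^\T(Z\circ A)f-\frac12\sum_{k,l}(f_k-f_l)^2Z_{kl}A_{kl},
\]
which proves \eqref{i1}. Inequality \eqref{i2} follows from
\[
\sum_{k,l}(f_k-f_l)^2Z_{kl}(A+\Delta)_{kl}=-2f^\T\{Z\circ(A+\Delta)\}f\le0.\qedhere
\]
\end{proof}

\begin{lemma}\label{l2}
Assume that $A+\delta I\in\mathcal V_d(h)$, $0<\lambda\le1$ and $|E|_\infty\le\lambda$. Let $r_0=\lambda^{-1/2}$ and $Q(x,r)=\{k:|k-x|_\infty\le r\}$. Then $\|\Delta\|_F^2\le C\lambda^2p$, and for all lattice points $x$ and all $r\ge r_0$,
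\[
\sum_{k\in Q(x,r_0)}\sum_l\Delta_{kl}^2\le C\lambda r_0^{d-2},\qquad
\sum_{k\in Q(x,r)}\ \sum_{l\notin Q(x,2r)}\Delta_{kl}^2\le C\lambda r^{d-2}.
\]
\end{lemma}

\begin{proof}
We have $|Z-\Delta|_\infty\le2\lambda$, and $\Gamma_{kl}\Delta_{kl}=|\Delta_{kl}|$ outside $S$. Hence
\begin{equation}\label{coer}
Z_{kl}\Delta_{kl}\ge\Delta_{kl}^2/2-2\lambda^21\{(k,l)\in S\}.
\end{equation}
Taking $f\equiv1$ in \eqref{i1} gives the Frobenius bound.

Let $T=\max_x\sum_{k\in Q(x,r_0)}\sum_l\Delta_{kl}^2$ and $f_k=\min\{1,(2-|k-x|_\infty/r)_+\}$. On $S$ we have $|f_k-f_l|\le h/r$, and this difference vanishes unless $k$ or $l$ lies in $Q(x,2r)$. Cover $Q(x,2r)$ by $C(r/r_0)^d$ cubes of radius $r_0$, and apply the Cauchy--Schwarz inequality in each. This gives
\begin{equation}\label{cover}
\sum_{k,l}(f_k-f_l)^2|Z_{kl}A_{kl}|\le Cr^{d-2}(r_0^{-d/2}T^{1/2}+\lambda).
\end{equation}
Take $r=r_0$ and an $x$ attaining $T$. By \eqref{i1}, \eqref{coer} and \eqref{cover},
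\[
T\le C\lambda r_0^{d/2}T^{1/2}+C\lambda^2r_0^d.
\]
Thus $T\le C\lambda^2r_0^d=C\lambda r_0^{d-2}$. The right side of \eqref{cover} is now at most $C\lambda r^{d-2}$ for all $r\ge r_0$. By \eqref{i2} and \eqref{coer}, $\sum_{k,l}(f_k-f_l)^2\Delta_{kl}^2\le C\lambda r^{d-2}$, which gives the last claim.
\end{proof}

We next define the matrices used in Theorems~\ref{t2} and~\ref{t3}.

\begin{model}\label{m1}
Let $q\ge2$ be an integer, let $\ell$ be odd, and put $r=q\ell$ and $K=q^d$. Divide the grid $V=\{1,\ldots,r\}^d$ into $K$ cells of side $\ell$. Let $H$ be the set of their centers and $L$ the nearest-neighbor Laplacian of $V$. Each site $v\in V$ carries a grid variable $v$ and two twins $v',v''$. Each site $v\in H$ also carries a hub $v^*$. Define a symmetric matrix $\cL$ by
\begin{align*}
u^\T\cL u={}&u_V^\T Lu_V+\sum_{v\in H}(u_{v^*}-u_v)^2\\
&+\sum_{v\in V}\Big\{(u_{v'}-u_v)^2+(u_{v''}-u_v)^2-\frac14(u_{v'}-u_{v''})^2\Big\}.
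\end{align*}
Let $\Psi$ be diagonal, with entries $\eta$ on grid variables, $1$ on twins and $\sqrt3$ on hubs. For $0<\eta,\kappa\le1$, set $A=\kappa\Psi^{-1}\cL\Psi^{-1}$.
\end{model}

Let $\cE(u)$ be the sum of $(u_k-u_l)^2$ over the edges of $A$. Since $(x-y)^2\le2x^2+2y^2$, we have $u^\T\cL u\ge\cE(u)/6$, so $A\succeq0$. Each row of $A$ has at most $2d+4$ nonzero entries, with absolute values in $[\kappa/4,(2d+3)\kappa/\eta^2]$. Place the variables of site $v$ among the points $(4v_1-j,v_2,\ldots,v_d)$, $0\le j\le3$. The model then has range $4$ and fits in a cube of side $4r$.

Let $L_0$ be the Laplacian of one cell. Let $\cR\ge1$ be the least number such that $(f_v-\bar f)^2\le\cR f^\T L_0f$ for every function $f$ on the cell and every $v$, where $\bar f$ is the mean of $f$.

\begin{lemma}\label{l3}
We have $\cR\le C\ell$ for $d\le2$ and $\cR\le C$ for $d\ge3$. For $f\in\mathbb R^V$ with mean $\bar f$ and for $\lambda>0$,
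\begin{align}
\sum_{v\in H}(f_v-\bar f)^2&\le2(\cR+r^2\ell^{-d})f^\T Lf,\label{poin}\\
|(\kappa L+4\lambda I)^{-1}1_H|_\infty&\le\cR/\kappa+1/(4\lambda\ell^d).\label{green}
\end{align}
\end{lemma}

\begin{proof}
The orthonormal cosine eigenvectors of $L_0$, indexed by $j\in\{0,\ldots,\ell-1\}^d$, have entries bounded by $(2/\ell)^{d/2}$ and eigenvalues at least $4\|j\|^2/\ell^2$. Hence $\cR\le1+C\ell^{2-d}\sum_{j\neq0}\|j\|^{-2}$, which proves the first claim. The same eigenvalue bound on $V$ gives $\sum_{v\in V}(f_v-\bar f)^2\le r^2f^\T Lf$. Comparing each center with its cell mean, and each cell mean with $\bar f$, proves \eqref{poin}.

On a cell with center $o$, let $w=(\kappa L_0+4\lambda I)^{-1}e_o$. Its mean is $\bar w=1/(4\lambda\ell^d)$, and its maximum is at $o$ by the maximum principle. Multiplying its equation by $w-\bar w$ gives
\[
\kappa w^\T L_0w\le w_o-\bar w\le(\cR w^\T L_0w)^{1/2}.
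\]
Thus $w_o-\bar w\le\cR/\kappa$. By reflection symmetry, the periodic extension of $w$ has equal values across each edge between cells. It therefore equals $(\kappa L+4\lambda I)^{-1}1_H$, which proves \eqref{green}.
\end{proof}

The next lemma identifies the estimated graph. We construct a primal--dual pair, as in the witness method of Wainwright (2009), on a support that contains false edges.

\begin{lemma}\label{l4}
There is $\eta=\eta(d)\in(0,10^{-3}]$ with the following property. In Model~\ref{m1}, assume that $\lambda>0$, $|E|_\infty\le\eta\lambda$ and
\begin{equation}\label{cond}
\lambda K\cR+K\ell^{-d}(1+\lambda r^2)\le\kappa\eta^2.
\end{equation}
Then the graph of $\hS^+_\lambda$ is the graph of $A$ together with the complete graph on the $K$ hubs. Moreover, $\Delta_{kl}\ge\lambda/4$ for all distinct hubs $k,l$.
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $\eta$ or $\kappa$, and $\eta$ is taken small. Let $S^*$ be the union of $S$ and all pairs of hubs. On $S^*$, let $\Gamma$ equal the sign of $A$ on edges of $A$, one on distinct hubs, and zero on the diagonal. For a vector $u$, define
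\[
z=(\lambda/2)^{1/2}\Psi u,\qquad \Delta=P_{S^*}(E+zz^\T-\lambda\Gamma),\qquad g=\Psi\Delta\Psi u.
\]
The equation $(A+\Delta)z=0$ is equivalent to $\kappa\cL u+g=0$.

\emph{Step 1: solving this equation.} Write $u_v=1+x_v$ on the grid, and $u_k=u_v+y_k$ for a twin or hub $k$ at site $v$. We work in the box $|x|_\infty\le\eta^{1/2}$, $|y|_\infty\le\eta$. There $|\Delta|_\infty\le C\lambda$, $|g|_\infty\le C\lambda K$, and $|g_v|\le C\eta\lambda$ on the grid. The edge between two twins is positive, so
\begin{align*}
g_{v'}+g_{v''}&=\frac\lambda2(u_{v'}+u_{v''})(u_{v'}^2+u_{v''}^2-2)+O(\eta\lambda)\\
&=4\lambda x_v+O(\eta\lambda).
\end{align*}
Thus the sum $G_v$ of $g$ over all variables at site $v$ satisfies
\[
|4\lambda x_v-G_v|\le C\eta\lambda+C\lambda K1(v\in H).
\]

The equations at twins and hubs read $\kappa My+g'=0$, where $g'$ is the corresponding part of $g$. Here $M$ is block diagonal, with blocks $\frac14\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$ and $1$. Summing all equations at each site gives $\kappa Lx+G=0$. It therefore suffices to find a fixed point of the continuous map
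\[
(x,y)\mapsto\big((\kappa L+4\lambda I)^{-1}(4\lambda x-G),\ -\kappa^{-1}M^{-1}g'\big).
\]
The matrix $(\kappa L+4\lambda I)^{-1}$ has nonnegative entries and row sums $1/(4\lambda)$. By \eqref{green} and \eqref{cond}, the entries of the first component are bounded by
\[
C\eta+C\lambda K\cR/\kappa+CK\ell^{-d}\le C\eta\le\eta^{1/2}.
\]
Those of the second are bounded by $C\lambda K/\kappa\le C\eta^2\le\eta$. Brouwer's theorem gives a fixed point, which we use from now on.

\emph{Step 2: the subgradient.} Since $|\Delta|_\infty\le C\kappa\eta^2<\kappa/4$, the edges of $A$ keep their signs. For distinct hubs, $\Delta_{kl}=\lambda/2+O(\eta^{1/2}\lambda)\ge\lambda/4$. A pair outside $S^*$ contains at most one hub, so
\[
|E_{kl}+z_kz_l|\le(\sqrt3/2+C\eta^{1/2})\lambda<\lambda.
\]
For such a pair we set $\Gamma_{kl}=(E_{kl}+z_kz_l)/\lambda$.

\emph{Step 3: feasibility.} The matrix $X=A+\Delta$ annihilates the positive vector $\omega=\Psi u$. Hence, for every $f$,
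\[
(f\circ\omega)^\T X(f\circ\omega)=-\sum_{k<l}X_{kl}\omega_k\omega_l(f_k-f_l)^2.
\]
On edges of $A$, $X_{kl}\omega_k\omega_l=\kappa\cL_{kl}+O(\kappa\eta^{1/2})$. These edges contribute at least $\kappa\cE(f)/7$. Let $\bar f$ be the mean of $f$ on the grid. By \eqref{poin} and \eqref{cond}, the contribution of the pairs of hubs is at most, in absolute value,
\[
C\lambda K\sum_{v\in H}(f_{v^*}-\bar f)^2\le C\lambda K(\cR+r^2\ell^{-d})\cE(f)\le C\kappa\eta^2\cE(f).
\]
Therefore $X\succeq0$, and \eqref{kkt} holds with $Z=zz^\T$.
\end{proof}

We now fix this $\eta$ and set
\begin{equation}\label{const}
\sigma=\frac{\eta}{20C_0},\quad\delta_0=\frac{\sigma^2}4,\quad\kappa=\frac{\sigma^2\eta^2}{4(2d+3)},\quad\gamma=\frac{\sigma^2\tau}2,\quad\lambda_0=\frac\tau{10}.
\end{equation}

\begin{lemma}\label{l5}
Let $0<\mu\le1$ and $\bar r\ge1$, with $\bar r\le\mu^{-1/2}$ if $d\le2$. Put
\[
\theta=\min(1,\ \mu\bar r^{d/2},\ \mu^{1/2}\bar r^{d/2-1}).
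\]
If $\theta\ge C\mu$, then $q$ and $\ell$ can be chosen so that $4r\le\bar r$, $\mu K\ge c\theta$, and \eqref{cond} holds for all $\lambda\le\mu$.
\end{lemma}

\begin{proof}
Take $q=\lfloor(c_1\theta/\mu)^{1/d}\rfloor$ for a small constant $c_1$. Then $q\ge2$, $\mu K\ge c\theta$ and $K\le c_1\bar r^{d/2}$, so $4q\le\bar r$. Let $\ell$ be the largest odd integer not exceeding $\bar r/(4q)$. Then $\bar r/12\le r\le\bar r/4$, and
\[
K\ell^{-d}(1+\mu r^2)=K^2r^{-d}(1+\mu r^2)\le Cc_1^2.
\]
By Lemma~\ref{l3}, $\mu K\cR\le Cc_1$ for $d\ge3$, and $\mu K\cR\le Cc_1\mu\bar r^{d/2+1}\le Cc_1$ for $d\le2$. Thus \eqref{cond} holds when $c_1$ is small enough.
\end{proof}

\subsection{Proof of Theorem 1}

\begin{proof}
On the event \eqref{conc}, Lemma~\ref{l2} applies with $A=\Sigma^0-\delta I$. It gives $|\Delta|_\infty\le C\lambda^{1-d/4}$ and $\|\Delta\|\le C\lambda p^{1/2}$. This suffices if $R\le r_0$.

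Otherwise put $r_t=2^tr_0$ and write $\Delta=\sum_{t\ge0}\Delta^{(t)}$. Here $\Delta^{(0)}$ contains the entries with $|k-l|_\infty\le3r_0$, and for $t\ge1$, $\Delta^{(t)}$ contains those with $3r_{t-1}<|k-l|_\infty\le3r_t$. For $t\ge1$, partition the lattice into boxes of side $\lceil r_{t-1}\rceil$. Each block row of $\Delta^{(t)}$ has at most $C$ nonzero blocks. By Lemma~\ref{l2}, each block has squared Frobenius norm at most $C\lambda r_t^{d-2}$. The same holds for $t=0$ with boxes of side $\lceil r_0\rceil$. Since $\Delta^{(t)}$ is symmetric,
\[
\|\Delta\|\le\sum_t\|\Delta^{(t)}\|\le C\lambda^{1/2}\sum_{t:\,r_t\le R}r_t^{d/2-1}.
\]
The last sum is at most $Cr_0^{-1/2}$ for $d=1$, $C\log p$ for $d=2$, and $CR^{d/2-1}$ for $d\ge3$.
\end{proof}

\subsection{Proof of Theorem 2}

\begin{proof}
Apply Lemma~\ref{l5} with $\mu=\lambda$, taking $\bar r=\min(R,\lambda^{-1/2})$ for $d\le2$ and $\bar r=R$ otherwise. Then $\theta=\min\{1,\rho_d(\lambda,p)\}$, and $\theta/\lambda\ge\min(\lambda^{-1/4},p^{1/2})$ is large, as required.

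Let $\Sigma^0$ be the direct sum of $A+(\delta+\gamma)I$, with $A$ from Model~\ref{m1}, and an identity matrix on the unused lattice points. By \eqref{const}, the first block has variances at most $\sigma^2$. On the event \eqref{conc}, the entries of $B-\Sigma^0$ in its rows are bounded by $\eta\lambda_0/2$. Also $\gamma\le\eta\lambda_0/2$. Consequently,
\begin{equation}\label{dec}
\text{for every $\lambda\ge\lambda_0$, the block decouples and has $|E|_\infty\le\eta\lambda$.}
\end{equation}
By Lemma~\ref{l4}, all off-diagonal errors between hubs are at least $\lambda/4$. The submatrix between two halves of the set of hubs has norm at least $\lfloor K/2\rfloor\lambda/4\ge c\theta$.
\end{proof}

\subsection{Proof of Theorem 3}

\begin{proof}
Fix a small constant $c_2$. For each $j\ge1$ with $\mu_j=2^j\lambda_0\le c_2$, apply Lemma~\ref{l5} with $\mu=\mu_j$. Take $\bar r_j=\mu_j^{-1/2}$ for $d\le2$ and $\bar r_j=\mu_j^{-3/d}$ for $d\ge3$. This gives a matrix $A_j$ from Model~\ref{m1}, with $\theta_j=\mu_j^{3/4}$, $\mu_j^{1/2}$ or $1$ according as $d=1$, $d=2$ or $d\ge3$.

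Let $\Sigma^0$ be the direct sum of the matrices $A_j+(\delta+\gamma)I$, a neighboring pair with variances $\sigma^2$ and covariance $c_3=\min(c_2,\sigma^2)/4$, and an identity matrix. Since $\tau\ge p^{-1/4}$, we have $\sum_j\bar r_j\le CR^{3/4}$. The condition $\tau\le c$ makes $p$ large, so the blocks fit side by side. The number $p_1$ of variables outside the identity block is at most $Cp^{3/4}$. We work on the event \eqref{conc}, where \eqref{dec} holds for every $A_j$.

\emph{Case 1: $\lambda_0\le\lambda\le c_2/2$.} Choose $j$ with $\mu_j/2\le\lambda\le\mu_j$. By Lemma~\ref{l4}, the estimate of block $j$ has a false clique and error at least $c\theta_j$.

\emph{Case 2: $\lambda>c_2/2$.} The two variables in the pair decouple from each other and from the rest. Their edge is missed, and the error is at least $c_3$.

\emph{Case 3: $\lambda<\lambda_0$.} Use subscript $2$ for the identity block and subscript $1$ for the rest. Fix $k$ in the identity block and condition on the data for this variable. The entries $B_{kl}$, for the other $l$ in that block, are independent and identically distributed centered Gaussians. Their variance is at least $B_{kk}/n$. Indeed, equality holds at the within-subject level, while at the between-subject level the terms $b_{il}$ alone contribute $\overline\Sigma_{kk}/(m-1)\ge B_{kk}/m$.

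If $B_{kk}\ge1/2$, each of these entries exceeds $2\lambda_0$ in absolute value with probability at least $cp^{-1/25}(\log p)^{-1/2}$. Chernoff's inequality and a union bound show that, with probability at least $1-C/p$, every row of $B_{22}$ has at least $p^{0.9}$ such entries. This event does not depend on $\lambda$.

Use \eqref{kkt} with $A=\Sigma^0-\delta I$, and put $X=A+\Delta$. If the estimated graph were correct, each $k$ in the identity block would be isolated in $X$. Since $X_{kk}\ge B_{kk}-\delta>0$, row $k$ of $Z$ would vanish. This would force $|B_{kl}|\le\lambda$ for all $l\ne k$, a contradiction.

Finally, suppose that $\|\Delta\|\le1/4$. Then $X_{22}\succeq I/2$ and $F=-X_{22}^{-1}X_{21}$ has norm at most one. The equation $XZ=0$ gives $Z_{22}=FZ_{11}F^\T$, so
\[
\|Z_{22}\|_F\le\|Z_{11}\|_F\le\|\Delta_{11}\|_F+C\tau p_1\le C\tau p^{3/4}.
\]
It follows that
\[
\|\Delta_{22}\|_F\ge\|(E-\lambda\Gamma)_{22}\|_F-\|Z_{22}\|_F\ge c\tau p^{0.95}-C\tau p^{3/4}>p^{1/2}.
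\]
This contradicts $\|\Delta\|\le1/4$.
\end{proof}

\subsection{Proof of Theorem 4}

\begin{proof}
Use the constants \eqref{const} for $d=1$. Let $D=\lceil2\log_2(1/\lambda)\rceil$. Choose a power of two $P=2^{D'}$ with $\beta/2<\lambda DP\le\beta$, where $\beta$ is a small constant. For small $\lambda$ we have $P\ge D$.

Take a complete binary tree of depth $D+D'+1$ with root $o$. It has fewer than $\lambda^{-3}$ vertices. For $v$ at depth $t$, let $v^-$ be its parent and let $w_v=2^{-\min(t,D)}$. Put $\psi_v=w_v^{1/2}$ at internal vertices and $\psi_v=4w_v^{1/2}$ at leaves. Define $A=\kappa\Psi^{-1}\cL\Psi^{-1}$, where now $\Psi=\mathrm{diag}(\psi)$ and
\[
u^\T\cL u=\sum_{v\ne o}w_v(u_v-u_{v^-})^2-\frac{2^{-D}}4\sum_{\text{sibling leaves }\{v,v'\}}(u_v-u_{v'})^2.
\]
This form is at least half its first sum. Thus $A\succeq0$ and $A\psi=0$. Also $\|\psi\|^2\le35P$ and $\max_kA_{kk}\le3\kappa$. Let $\Sigma^0$ be the direct sum of $A+(\delta+\gamma)I$ and an identity matrix. On the event \eqref{conc}, statement \eqref{dec} holds, so we consider only the tree block.

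Let $J$ equal $Z$ on $S$ and $\Delta$ outside $S$. By \eqref{kkt}, $Z_{kl}\Delta_{kl}$ is at least $J_{kl}^2-2\lambda|J_{kl}|$ on $S$, and at least $J_{kl}^2+\lambda|J_{kl}|/2$ outside $S$. Since $\langle Z,A+\Delta\rangle=0$ and $\sum_S|Z_{kl}|\le4\tr Z$,
\begin{equation}\label{energy}
\langle Z,A\rangle+\|J\|_F^2+\frac\lambda2\sum_{k,l}|J_{kl}|\le10\lambda\tr Z.
\end{equation}
Write $Z_{kl}=\psi_k\psi_l\langle u_k,u_l\rangle$ for vectors $u_k$. Put $a=\|u_o\|$ and $\cE=\sum_{v\ne o}w_v\|u_v-u_{v^-}\|^2$, so that $\cE\le2\langle Z,A\rangle/\kappa$.

The total weight at depth $t$ is $2^{(t-D)_+}$, and the reciprocals of these weights over $t\ge1$ sum to at most $D+1$. Apply the weighted Cauchy--Schwarz inequality along paths from the root. It shows that the average of $\|u_v-u_o\|^2$ over any depth is at most $(D+1)\cE$. Hence
\[
\tr Z\le70P\{a^2+(D+1)\cE\}\le70Pa^2+C\beta\tr Z.
\]
For small $\beta$ we get $\tr Z\le140Pa^2$, and \eqref{energy} yields
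\begin{equation}\label{small}
\cE+\|J\|_F^2\le Ca^2/D,\qquad\lambda\sum_{k,l}|J_{kl}|\le Ca^2/D.
\end{equation}

We claim that $a^2\ge cD^{-3}$, and may assume $a\le1$. By \eqref{small}, all edges of $A$ then keep their signs when $\lambda$ is small. The sum of $\Gamma_{kl}\psi_k\psi_l$ over edges between sibling leaves is $16P$. Over edges from leaves to parents it is $-8P$, and over the other edges it is at least $-\sqrt2(D+2P)\ge-5P$. Therefore $\psi^\T P_S(\Gamma)\psi\ge6P$. Also $|\psi^\T P_S(E)\psi|\le4\eta\lambda\|\psi\|^2\le\lambda P$. The inequality $\psi^\T(A+\Delta)\psi\ge0$ now gives
\[
\psi^\T J\psi\ge5\lambda P\ge c/D.
\]
Pairs of vertices with both depths at most $D$ contribute at most $(D+1)\|J\|_F$ to the left side. For all other pairs, $\psi_k\psi_l\le4\lambda$. By \eqref{small}, $c/D\le CD^{1/2}a+Ca^2/D$, which proves the claim.

Let $k,l$ be the children of the root, so that $\Sigma^0_{kl}=0$. By \eqref{small}, both $u_k$ and $u_l$ are within $CaD^{-1/2}$ of $u_o$. Hence $Z_{kl}=\langle u_k,u_l\rangle/2\ge a^2/4$, and $\Delta_{kl}\ge a^2/4-2\lambda\ge cD^{-3}$.
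\end{proof}

\subsection{Proof of Theorem 5}

\begin{proof}
Take a complete binary tree of depth $D$ with root $o$, and let $\psi_v=(2/3)^{t/2}$ at depth $t$. Then $\|\psi\|_4^4\le9$. Choose $D$ so that $\beta n/3\le\|\psi\|^2\le\beta n$, where $\beta$ is a small constant. The tree has fewer than $n^3$ vertices.

On the leaves, add a 3-regular graph whose second Laplacian eigenvalue is bounded below by an absolute constant. Such graphs exist for every large even number of vertices (Hoory et al., 2006). Define $A$ by
\[
x^\T Ax=\frac1{10}\sum_{\text{edges }\{k,l\}}\psi_k\psi_l(x_k/\psi_k-x_l/\psi_l)^2.
\]
Then $A\psi=0$, $c\le A_{kk}\le1/2$ and $\|A\|\le1$. Let $\Sigma^0$ be the direct sum of $A+(\delta+n^{-2})I$ and an identity matrix. The oracle problem separates over connected components, so we discard the identity block. The constants below do not depend on $\beta$.

\emph{Step 1: a spectral gap.} Let $u$ have mean zero on the leaves. Let $U_t^2$ and $\cE_t$ be the sums of $\psi_v^2u_v^2$ and $\psi_v^2(u_v-u_{v^-})^2$ over depth $t$. The triangle inequality gives $(4/3)^{1/2}U_t\le U_{t+1}+\cE_{t+1}^{1/2}$. Taking Euclidean norms over $t<D$ yields $\sum_tU_t^2\le C(U_D^2+\sum_t\cE_t)$. The edges between leaves control $U_D^2$, so $\|\psi\circ u\|^2\le C(\psi\circ u)^\T A(\psi\circ u)$. Every vector is such a $\psi\circ u$ plus a multiple of $\psi$. Hence $x^\T Ax\ge c\|x\|^2$ for $x\perp\psi$.

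\emph{Step 2: the sampling error.} Since both true matrices equal $\Sigma^0$, the input $B$ is distributed as $\sum_j\omega_j\xi_j\xi_j^\T$ with independent $\xi_j\sim N(0,\Sigma^0)$. At the within-subject level, there are $n$ weights equal to $1/n$. At the between-subject level, there are $m-1$ weights in $[1,2]/(m-1)$ and $N-m$ weights in $[-1,0]/(N-m)$. In both cases $\sum_j\omega_j^2\asymp1/n$, so
\[
\mathrm{var}(x^\T By)\asymp(x^\T\Sigma^0x)(y^\T\Sigma^0y)/n.
\]

Let $\zeta=P_S(B-\Sigma^0)\psi$. Then $\zeta_k=e_k^\T(B-\Sigma^0)\psi^{(k)}$, where $\psi^{(k)}$ is the restriction of $\psi$ to $k$ and its neighbors. Some edge leaves this neighborhood, so $(\psi^{(k)})^\T\Sigma^0\psi^{(k)}\asymp\psi_k^2$. Thus $\zeta_k$ is a centered Gaussian quadratic form with variance of order $\psi_k^2/n$ and fourth moment at most $C\psi_k^4/n^2$. Also, $\zeta_k$ and $\zeta_l$ are independent when their graph distance exceeds three. Therefore
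\[
\mathrm E\|\zeta\|^2\asymp\beta,\qquad\mathrm{var}(\|\zeta\|^2)\le C/n^2,\qquad\mathrm{var}(\psi^\T\zeta)\le C/n.
\]
Put $W=P_S(B-\Sigma^0)+n^{-2}I$. By these bounds and \eqref{conc}, with probability tending to one,
\begin{equation}\label{noise}
\|W\|=o(1),\qquad\psi^\T W\psi=o(1),\qquad c\beta\le\|W\psi\|^2\le C\beta.
\end{equation}

\emph{Step 3: the multiplier.} The optimality conditions state that
\[
X=\hS^{\rm or}-\delta I=A+W+P_S(Z),\qquad Z\succeq0,\qquad XZ=0.
\]
Write $Z=(\psi\bar u^\T+Y)(\psi\bar u^\T+Y)^\T$ with $\psi^\T Y=0$, and put $a=\|\bar u\|$. By Step 1,
\begin{align*}
0\ge-\|P_S(Z)\|_F^2&=\langle Z,A+W\rangle\\
&\ge(c-\|W\|)\|Y\|_F^2-2a\|W\psi\|\|Y\|_F-a^2|\psi^\T W\psi|.
\end{align*}
For small $\beta$ and large $n$, \eqref{noise} implies $\|Y\|_F\le a/2$. Consequently $Z_{oo}\ge a^2/4$ and $(\sum_kZ_{kk}^2)^{1/4}\le a\|\psi\|_4+\|Y\|_F\le3a$.

Let $\phi=\psi-W\psi/2$, so that $\|\phi\|_4\le2$. Since $A\psi=0$ and $\|A+W\|\le2$,
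\[
\phi^\T(A+W)\phi\le\psi^\T W\psi-\|W\psi\|^2/2\le-c\beta.
\]
The constraint $X\succeq0$ therefore gives
\[
c\beta\le\phi^\T P_S(Z)\phi\le5\sum_k\phi_k^2Z_{kk}\le Ca^2.
\]
Thus $(\hS^{\rm or}-\Sigma^0)_{oo}=Z_{oo}+o(1)\ge c\beta$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{a1} Bickel, P. J. and Levina, E. (2008). Covariance regularization by thresholding. \emph{Ann. Statist.} 36, 2577--2604.
\bibitem{a2} Cai, T. T. and Zhou, H. H. (2012). Optimal rates of convergence for sparse covariance matrix estimation. \emph{Ann. Statist.} 40, 2389--2420.
\bibitem{a3} Choi, Y.-G., Lim, J., Roy, A. and Park, J. (2019). Fixed support positive-definite modification of covariance matrix estimators via linear shrinkage. \emph{J. Multivariate Anal.} 171. arXiv:1606.03814.
\bibitem{a4} Duan, S., Yu, G., Duan, J. and Wang, Y. (2023). Sparse positive-definite estimation for covariance matrices with repeated measurements. arXiv:2304.08020. Revised as: Estimating covariance matrices at different levels in repeated measurements. \emph{Statist. Sinica}, doi:10.5705/ss.202024.0279.
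\bibitem{a5} El Karoui, N. (2008). Operator norm consistent estimation of large-dimensional sparse covariance matrices. \emph{Ann. Statist.} 36, 2717--2756.
\bibitem{a6} Guillot, D. and Rajaratnam, B. (2012). Retaining positive definiteness in thresholded matrices. \emph{Linear Algebra Appl.} 436. arXiv:1108.3325.
\bibitem{a7} Hoory, S., Linial, N. and Wigderson, A. (2006). Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43, 439--561.
\bibitem{a8} Liu, H., Wang, L. and Zhao, T. (2014). Sparse covariance matrix estimation with eigenvalue constraints. \emph{J. Comput. Graph. Statist.} 23, 439--459.
\bibitem{a9} Mermin, N. D. and Wagner, H. (1966). Absence of ferromagnetism or antiferromagnetism in one- or two-dimensional isotropic Heisenberg models. \emph{Phys. Rev. Lett.} 17, 1133--1136.
\bibitem{a10} Rothman, A. J. (2012). Positive definite estimators of large covariance matrices. \emph{Biometrika} 99, 733--740.
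\bibitem{a11} Simon, B. (1983). Semiclassical analysis of low lying eigenvalues, I. \emph{Ann. Inst. H. Poincar\'e A} 38, 295--308.
\bibitem{a12} Soloff, J. A., Guntuboyina, A. and Jordan, M. I. (2020). Covariance estimation with nonnegative partial correlations. arXiv:2007.15252.
\bibitem{a13} Wainwright, M. J. (2009). Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). \emph{IEEE Trans. Inform. Theory} 55, 2183--2202.
\bibitem{a14} Wen, F., Yang, Y., Liu, P. and Qiu, R. C. (2016). Positive definite estimation of large covariance matrix using generalized nonconvex penalties. arXiv:1604.04348.
\bibitem{a15} Xue, L., Ma, S. and Zou, H. (2012). Positive-definite $\ell_1$-penalized estimation of large covariance matrices. \emph{J. Amer. Statist. Assoc.} 107, 1480--1491.
\end{thebibliography}

\end{document}
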